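\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\im}{\operatorname{im}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Zariski--van Kampen theorem]
{A Zariski--van Kampen theorem for rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, rationally connected variety over $\C$
and $U\subset X$ a Zariski open set. Koll\'ar \cite[1.1]{kol00} proved that
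there is a rational curve $f:\p^1\to X$ such that
$\pi_1(f^{-1}U)\to\pi_1(U)$ is surjective. One rational curve thus supplies
generators of $\pi_1(U)$. In this paper we find the relations.

The later versions of this theorem are also about surjectivity.
In \cite{kol03} one family of curves is made to work for every $U$, and
positive characteristic is treated. The families with this property are
studied in \cite{kol14}. For lines in $\p^n$ the kernel is described by the
Zariski--van Kampen theorem: it is generated by monodromy relations. For
rational curves on other varieties this is false (\ref{quadric.exmp}). We
show that, for suitable families, the monodromy relations compute the
relative group $\pi_2(X,U)$ modulo the class of the curve. The remaining
relations come from curves that break in two. A central extension by second
homotopy groups appears earlier in Shimada's hyperplane section theorem for
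Grassmannians \cite{shi03}; see also \cite{shi09}.

\medskip

Fix $x_0\in U$, and let $W$ be an irreducible component of the space of
morphisms $f:\p^1\to X$ which satisfy $f(0)=x_0$ and are {\it very free},
that is, $f^*T_X$ is ample. Let $D$ be the set of points at which
$X\setminus U$ is a smooth divisor. We call $f$ {\it transversal} if it
meets $X\setminus U$ only along $D$, and transversally. Such curves form a
dense open set $W^t\subset W$, over which the punctured spheres
$V_f:=f^{-1}(U)$ form a fiber bundle. Two kinds of degeneration produce
elements in the kernel of $\pi_1(V_f)\to\pi_1(U)$.

First, let $f$ move in $W^t$ towards a member of $W$ which is simply tangent
to $D$ at one point and transversal elsewhere. Two punctures collide along
an arc. The positive loops $a,b$ around them, joined along this arc, have
the same image in $\pi_1(U)$. We call $a=b$ a {\it tangency relation}.

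Second, let $f$ move in $W^t$ towards a union of two free rational curves
whose node maps to $U$. A circle in $V_f$ is pinched to the node. We call it
a {\it vanishing circle}.

The main result says that there are no other relations.

\begin{thm}\label{main.thm}
Let $X$ be a smooth, projective, rationally connected variety over $\C$ of
positive dimension and $x_0\in X$ a point. There is a component $W$ such
that the following hold for every open set $U\ni x_0$ and every $f\in W^t$.
\begin{enumerate}
\item The map $\pi_1(V_f,0)\to\pi_1(U,x_0)$ is surjective. Its kernel is
normally generated by the tangency relations and the vanishing circles.
\item Let $\Gamma_f$ be the quotient of $\pi_1(V_f,0)$ by the tangency
relations alone. Then $\Gamma_f\cong\pi_2(X,U,x_0)/\Z[f]$, and there is a
central extension
$$
0\to \frac{H_2(X,\Z)}{\Z[f]+\im\pi_2(U)}\to\Gamma_f\to\pi_1(U,x_0)\to 1.
$$
\item A general $f\in W$ is an embedding if $\dim X\geq 3$ and an immersion
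if $\dim X=2$.
\end{enumerate}
In fact, there is an irreducible family $M$ of very free curves, depending
only on $X$, such that {\em every} very free curve through $x_0$ yields such
a $W$ by attaching two members of $M$ and smoothing.
\end{thm}

No hypothesis is made on the singularities of $X\setminus U$, and they
contribute no further relations. Without the attached curves even
surjectivity can fail \cite[4.5]{kol00}.

Koll\'ar's theorem is an analog of the Lefschetz theorem for curve sections.
From (\ref{main.thm}) we obtain the analog for surface sections. For
$Z\to X$ we write $Z_U$ for the preimage of $U$.

\begin{cor}\label{surf.cor}
Let $x_0\in U\subset X$ be as in (\ref{main.thm}), with $\dim X\geq 2$. There
are a normal projective surface $Z$, a finite morphism $Z\to X$ and a point
$z_0\in Z$ over $x_0$ such that
\begin{enumerate}
\item a general point of $Z$ lies on a rational curve through $z_0$,
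\item $\pi_1(Z_U,z_0)\to\pi_1(U,x_0)$ is an isomorphism, and
\item $\pi_2(Z_U,z_0)\to\pi_2(U,x_0)$ is surjective.
\end{enumerate}
\end{cor}

The arithmetic result \cite[1.2--1.3]{kol00} needs a large field, since it
asks for a rational point on a space of curves. For surfaces any field of
characteristic zero will do.

\begin{cor}\label{arith.cor}
Let $K$ be a field of characteristic zero and $X$ a smooth, projective,
geometrically rationally connected $K$-variety with $\dim X\geq 2$. Let
$U\subset X$ be open and $x_0\in U(K)$. There are a normal, projective,
geometrically integral surface $Z$, a finite morphism $Z\to X$ and a point
$z_0$ over $x_0$, all defined over $K$, such that (\ref{surf.cor}.1) holds
over $\bar K$ and $Z_U\to U$ induces an isomorphism of algebraic fundamental
groups.
\end{cor}

\begin{rem}
The surface $Z$ is in general singular. A smooth $Z$ would be rational, and
we do not claim that $X$ contains rational surfaces. We do not prove an
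analog of (\ref{surf.cor}) with $\dim Z\geq 3$, nor anything in positive
characteristic.
\end{rem}

The proof uses the gluing of rational curves developed in \cite{kmm}. In
Section 2 we construct a family whose evaluation map has connected fibers in
codimension one. In Section 3 we show that its monodromy at a general point
computes $\pi_2(X,U)$. In Section 4 we pass to an arbitrary base point and
reduce all monodromy relations to tangency relations. For the vanishing
circles, and only there, we need the recent theorem of Hu and Wu \cite{hw}
that rational curves generate $H_2(X,\Z)$.

\section{Very free curves and trees of rational curves}

Throughout, $X$ is as in (\ref{main.thm}). It is simply connected
\cite[2.3]{kol00}, so $\pi_2(X)=H_2(X,\Z)$.

\begin{say}[Trees]\label{trees.say}
Let $H$ be the scheme of very free morphisms $\p^1\to X$ and set
$e(f):=f(0)$. The map $e:H\to X$ is smooth and surjective \cite[2.1]{kol00}.
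Fibers over $y\in X$ are denoted by a subscript $y$. Since
$H^1(\p^1,f^*T_X(-2))=0$, the maps
$$
H_y\times(\p^1\setminus\{0\})\to X,\ (f,t)\mapsto f(t)
\qtq{and} H_y\to T_yX,\ f\mapsto f'(0)
$$
are smooth \cite[II.1.7, II.3.5]{rcbook}. Hence each component of $H_y$
sweeps out a dense subset of $X$, and its general member is transversal if
$y\in U\cup D$. A superscript $t$ always denotes the subset of transversal
curves.

A {\it tree} is a genus zero stable map $f:C\to X$ such that $f^*T_X$ is
globally generated on every component. It is transversal if its components
are and its nodes map to $U$. Let $\T$ be the stack of trees with one marked
point $c$. We have $H^1(C,f^*T_X(-c))=0$. Therefore $e:\T\to X$ is smooth,
and in a versal deformation the smoothing parameters of the nodes, together
with coordinates on $X$, are part of a coordinate system
(cf.\ \cite{fp}, \cite[42]{ak}). In particular, nodes can be smoothed
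independently while $f(c)$ stays fixed, and $f(c)$ can be moved to a general
point while the nodes are kept. If one component is very free, so is every
small smoothing.

A pointed tree {\it belongs to} a component of $H$ (or of $H_y$) if the two
lie in the same connected component of $\T$ (or of $\T_y$). By smoothness a
tree belongs to at most one component. For components of $H$ the position of
the marked point is irrelevant.

If $g(0)=f(t)$, let $f\cup_tg$ be the tree obtained by gluing these two
points, marked at the point $0$ of $f$. For $t=0$ we insert a contracted
component which carries the marked point. Thus $f\cup_0g=g\cup_0f$.

Let $M$ be a component of $H$ such that $M_y$ is connected for general $y$,
and let $N$ be a component of $H$ or of some $H_y$. Then
$(N\times\p^1)\times_XM$ is smooth over $N\times\p^1$ with irreducible
general fiber, hence irreducible. So all the trees $f\cup_tg$ with $f\in N$
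and $g\in M$ belong to one component. We denote it by $N+M$.

Finally, $\beta\in H_2(X,\Z)$ is a {\it tail} of a component if some
two-component tree $C'\cup C''$, with marked point on $C'$ and
$[C'']=\beta$, belongs to it.
\end{say}

We call a component $M$ of $H$ {\it Lefschetz} if for every dense open
$U\subset X$ and every connected finite \'etale cover $U'\to U$ there is an
$f\in M$ such that $\p^1\times_XU'$ is nonempty and connected. We quote two
results.

\begin{thm}\label{quoted.thm}\
\begin{enumerate}
\item \cite[Theorem 6 and Corollary 7]{kol03} $H$ has a Lefschetz component.
\item \cite[1.1]{hw}, \cite[1.8]{tx} The classes of rational curves generate
$H_2(X,\Z)$.\qed
\end{enumerate}
\end{thm}

Any rational curve can be smoothed to a very free one after enough very free
curves are attached to it. (Apply \cite[Section 2]{ghs} to its graph, viewed
as a section of $\p^1\times X\times\p^3\to\p^1$.) So $H_2(X,\Z)$ is also
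generated by classes of very free curves.

The next lemma consists of standard comb arguments; compare \cite{kol03} and
\cite[3.1]{tx}.

\begin{lem}\label{sum.lem}
Let $M,N$ be components of $H$, with $M$ Lefschetz.
\begin{enumerate}
\item $M_y$ is connected for general $y\in X$.
\item $N+M$ is Lefschetz and $e(N+M)\supset e(N)\cup e(M)$.
\item The classes of the members of $N$ and $M$, and the tails of $N$ and
$M$, are tails of $N+M$. The tails of $M$ are tails of $W+M$ for every
component $W$ of any $H_y$.
\end{enumerate}
\end{lem}

Proof. Over a suitable open $U$ there is a factorization
$M\cap e^{-1}(U)\to U'\to U$, where the first map is onto with connected
fibers and the second is a connected finite \'etale cover. For $f\in M$, the
translates $z\mapsto f(z+t)$ lift $f|_{\A^1}$ to $M$. Hence
$\p^1\times_XU'\to\p^1$ has a rational section. This cover is connected for
some $f$, so $U'=U$. This proves (1).

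Given any $U'\to U$, take $f\in M$ with connected pull-back. Then finitely
many loops in $f^{-1}(U)$ generate a transitive group of permutations of a
fiber. These loops persist under small deformations, so we may assume that
$f$ meets the open set $e(N)$. Attach a member of $N$ away from the loops
and smooth. The loops persist again, so $N+M$ is Lefschetz. If $y\in e(N)$,
a general member of $N_y$ meets $e(M)$. Attach a member of $M$ and smooth,
keeping $y$ fixed. The case $y\in e(M)$ is symmetric, and (2) follows.

In (3) the assertion about members holds by definition. Let $C'\cup C''$
belong to $M$. Deform it, keeping the node, until a smooth point of $C'$
lies on a member $f$ of $N$ or $W$, and attach $f$ there. Smoothing the node
$C'\cap C''$ shows that this tree belongs to $N+M$ or $W+M$. Smoothing the
other node instead shows that $[C'']$ is a tail. Tails of $N$ are treated in
the same way.\qed

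\begin{prop}\label{M.prop}
There is a Lefschetz component $M$ of $H$ such that
\begin{enumerate}
\item $e(M)=X$,
\item $M_y$ is connected for a general point $y$ of every prime divisor of
$X$, and
\item the tails of $M$ generate $H_2(X,\Z)$.
\end{enumerate}
If $X$ is defined over $K\subset\C$, we can assume that $M$ is defined over
$K$, and that $M_y$ has a geometric component defined over $K$ for every
$y\in X(K)$.
\end{prop}

Proof. Take finitely many components of $H$ whose images cover $X$ and whose
classes generate $H_2(X,\Z)$. Add them one by one to a Lefschetz component.
By (\ref{sum.lem}) we get a Lefschetz component $N$ satisfying (1) and (3).
If $K$ is given, replace $N$ by the sum of its finitely many conjugates
under $\aut(\C/K)$. The trees consisting of a contracted $\p^1$ and one
member of each conjugate belong to this sum. So the sum does not depend on
the order of its terms, and it is defined over $K$.

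Set $M:=N+N$. It is Lefschetz and satisfies (1) and (3). If $A,A'$ are
components of $N_y$, then $A+N=A'+N$, because $f\cup_0g=g\cup_0f$ for
$f\in A$ and $g\in A'$. Thus $M_y$ has a distinguished component
$M_y^*:=A+N$ for every $y\in X$. Every pointed tree made of two members of
$N$, with marked point over $y$, belongs to $M_y^*$. Being canonical,
$M_y^*$ is defined over $K$ if $y$ is.

Let $\T^*\subset\T$ be the set of trees which belong to some $M^*_y$. It is
open in the classical topology. Indeed, a point of $\T^*$ is joined by a path
in $\T_y$ to some $f\cup_tg$ with $f,g\in N$. Both $\T$ and
$(N\times\p^1)\times_XN$ are smooth over $X$ via the marked point. So the
path can be moved to nearby fibers, with any nearby starting point and with
an end point of the same form.

Let $Y\subset X$ be a prime divisor. Over a smooth dense open
$Y^0\subset Y$ the components of the fibers $M_y$ form a finite covering
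space $Y'\to Y^0$. The $M_y^*$ form an open subset of $Y'$ which maps
bijectively to $Y^0$, hence a connected component of $Y'$. We show that there
is no other.

The connected components of $Y'$ correspond to the irreducible components
$S$ of $M\cap e^{-1}(Y)$, so it suffices to see that each $S$ meets $\T^*$.
Since $S$ contains components of fibers $M_y$, some of its members do not
lie in $Y$. Thus the divisor $S\subset M$ is not invariant under
$\aut(\p^1)$, and $\aut(\p^1)\cdot S$ is dense in $M$. Fix a tree $C$ made of
two members of $N$. As an unpointed stable map, $C$ is then a limit of
members of $S$. The universal curve is proper, so a subsequence converges in
$\T$ to $C$ with some marked point. The limit lies in the open set $\T^*$.
Hence $S$ meets $\T^*$, which proves (2).\qed

\section{Monodromy and relative homotopy groups}

\begin{say}[Meridians]\label{merid.say}
A {\it crossed module} over a group $\pi$ is a group $G$ with an action of
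$\pi$ and an equivariant homomorphism $\partial:G\to\pi$ such that
$\partial a$ acts as conjugation by $a$. (Here $\pi$ acts on itself by
conjugation.) The basic example is $\pi_2(X,U,x)\to\pi_1(U,x)$.

A {\it meridian} is an element of $\pi_2(X,U,x)$ given by a small, positively
oriented disc transversal to $D$ and a path in $U$ from $x$ to its boundary.
We use the same word for the pair $(\p^1,V)$, where $V\subsetneq\p^1$ has
finite complement.

Let $\Delta\subset\p^1$ be a disc containing all the punctures. The group
$\pi_2(\Delta,\Delta\cap V)=\pi_1(\Delta\cap V)$ is free on the meridians
along a system of simple arcs, one to each puncture, which meet only at the
base point. Let $\delta$ be the class of $\Delta$ itself. Then
$\pi_2(\p^1,V)$ is obtained from this free group by making $\delta$ central.
Indeed, both groups are central extensions of $\pi_1(V)$, and $\delta$ maps
to a generator of $\pi_2(\p^1)\cong\Z$.
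\end{say}

Let $D_i$ be the connected components of $D$ and $m_i$ a meridian of $D_i$.
A {\it push-off} of a loop in $D_i$, based at the center of $m_i$, is a lift
to the boundary of a tubular neighborhood of $D_i$. The path of $m_i$ turns
it into an element of $\pi:=\pi_1(U,x)$.

\begin{lem}\label{pres.lem}
The $\pi$-translates of the $m_i$ generate $\pi_2(X,U,x)$. Let $G$ be a
crossed module over $\pi$ and $a_i\in G$ elements with
$\partial a_i=\partial m_i$. Assume that every class in $\pi_1(D_i)$ has a
push-off which fixes $a_i$. Then there is an equivariant homomorphism
$\pi_2(X,U,x)\to G$ which sends $m_i$ to $a_i$.
\end{lem}

Proof. The complement of $U\cup D$ has real codimension at least 4, so we may
replace $X$ by $U\cup D$. Each $D_i$ is homotopy equivalent to a CW complex
with one vertex. Up to homotopy, $U\cup D$ is obtained from $U$ by attaching
a $(j+2)$-cell for every $j$-cell of these complexes. By Whitehead's theorem
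\cite[Section 16]{whi}, the 2-cells give the free crossed module on the
$m_i$. The 3-cell over an edge imposes the relation that a push-off of this
edge fixes $m_i$. Higher cells have no effect on $\pi_2$. Two push-offs of
the same loop differ by a power of $\partial m_i=\partial a_i$, which fixes
$a_i$. So all the relations hold in $G$.\qed

\medskip

If a group $E$ acts on a group $G$, we write $G_E$ for the largest quotient
of $G$ on which $E$ acts trivially.

\begin{prop}\label{general.prop}
Let $M$ be as in (\ref{M.prop}), $U\subset X$ a dense open set and $x\in U$
a general point. Then, for every $g\in M^t_x$,
$$
g_*:\pi_2(\p^1,V_g,0)_{\pi_1(M_x^t,g)}\to\pi_2(X,U,x)
\qtq{is an isomorphism.}
$$
\end{prop}

Proof. The evaluation map $F:M^t\times\p^1\to U\cup D$ is smooth, and
$F^{-1}(y)$ is a fiber bundle over $\p^1$ with fiber $M_y^t$. By
(\ref{trees.say}), $M_y^t$ is dense in $M_y$. So $F$ is surjective, and its
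fibers are connected over general points of $U$ and of each $D_i$. It follows
that $F^{-1}(D_i)$ is connected and that
$\pi_1(F^{-1}(D_i))\to\pi_1(D_i)$ is onto. Note also that $F^{-1}(D_i)$ is
finite and \'etale over $M^t$.

For a smooth surjection of smooth connected varieties with connected general
fiber, the fundamental groups of the general fiber, the source and the
target form a right exact sequence \cite[1.5]{nori}. Set
$E:=\pi_1(F^{-1}(U),(g,0))$. Since $\p^1$ is simply connected, we get an
exact sequence
$$
\pi_1(M^t_x,g)\to E\to\pi\to 1.
$$

As $(h,t)$ runs through $F^{-1}(U)$, the triples $(\p^1,V_h,t)$ form a fiber
bundle. Hence $E$ acts on $\pi_2(\p^1,V_g,0)$. This extends the usual action
of $\pi_1(V_g,0)$, and $g_*$ is equivariant with respect to $E\to\pi$. By the
exact sequence,
$$
G:=\pi_2(\p^1,V_g,0)_{\pi_1(M_x^t,g)}
$$
is a crossed module over $\pi$, and $g_*:G\to\pi_2(X,U,x)$ is a morphism of
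crossed modules.

Choose a meridian $a_i$ at a puncture $p_i\in g^{-1}(D_i)$ and set
$m_i:=g_*a_i$. Take a path in $F^{-1}(D_i)$ from $(g,p_i)$ to $(g,p)$, and a
meridian $a$ at $p$. Move the base point along the path of $a_i$, keep it
close to the moving puncture, and bring it back along the path of $a$. This
is a loop in $F^{-1}(U)$ which carries $a_i$ to $a$. We draw two conclusions.

First, as $F^{-1}(D_i)$ is connected, all meridians over $D_i$ lie in the
$E$-orbit of $a_i$. So the $\pi$-translates of the $a_i$ generate $G$.

Second, take $a=a_i$. The image in $\pi$ of the above loop is a push-off of
the corresponding loop in $D_i$, and every class in $\pi_1(D_i)$ occurs. So
(\ref{pres.lem}) gives an equivariant map $\psi:\pi_2(X,U,x)\to G$ with
$\psi(m_i)=a_i$.

By the first conclusion $\psi$ is onto, and $g_*\circ\psi$ is the identity
since it fixes every $m_i$.\qed

\section{Proofs of the theorem and its corollaries}

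Fix $M$ as in (\ref{M.prop}) and an open set $U\ni x_0$. If $D=\emptyset$
then $V_f=\p^1$, $\pi_1(U)=1$ and $\pi_2(X,U)=0$, so (\ref{main.thm}.1--2)
are trivial. In proving them we assume that $D\neq\emptyset$.

\begin{say}[The group $G_f$]\label{G.say}
Let $W$ be a component of $H_{x_0}$ and $f\in W^t$. A tangency relation can
be read as an equality of two meridians. Let $G_f$ be the quotient of
$\pi_2(\p^1,V_f,0)$ by these relations. Near the tangency both meridians map
into a small ball $B$ in which $D$ is a hyperplane, and they give the same
generator of $\pi_2(B,B\setminus D)\cong\Z$. So we have a map
$$
f_*:G_f\to\pi_2(X,U,x_0),\qtq{and} \Gamma_f=G_f/\Z[\p^1].
$$
By definition, transport along a path in $W^t$ preserves the set of tangency
relations. It therefore induces an isomorphism $G_f\cong G_{f'}$ over
$\pi_2(X,U,x_0)$. In particular, $\pi_1(W^t,f)$ acts on $G_f$.

Let $f$ be a small smoothing of a transversal tree, and $g$ an unmarked
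component of the tree which carries a single node. The vanishing circle of
this node bounds a disc $\Delta\subset\p^1$ which contains the punctures
coming from $g$. A path in $V_f$ from $0$ to $\partial\Delta$ gives a map
$$
j_g:\pi_2(\Delta,\Delta\cap V_f)\to G_f.
$$
Changing the path changes $j_g$ by an inner automorphism of $G_f$.

By (\ref{trees.say}), a path of transversal trees with a fixed dual graph can
be followed by a path of small smoothings, and a loop by a loop. These lift
to $W^t$ since $\aut(\p^1,0)$ is connected. The disc $\Delta$ is carried
along. Hence surjectivity of $j_g$ is invariant under such deformations.
\end{say}

The key point is that a tangency relation can move any puncture onto an
attached member of $M$.

\begin{lem}\label{exchange.lem}
Let $W_1$ be a component of $H_{x_0}$ and $W=W_1+M$. Let $f\in W^t$ be a
small smoothing of a transversal tree $h\cup_tg$, where $h\in W_1$, $g\in M$
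and $t\neq0$. Then $j_g$ is surjective.
\end{lem}

Proof. After a small deformation we may assume that $h$ passes through a
general point of $X$. Form $P:=\p^1\times_XM^t$ using $h$ and $e$. The
projection $P\to\p^1$ is smooth and surjective with connected general fiber.
Let $P'$ be the preimage of $V':=V_h\setminus\{0\}$. It parametrizes
transversal trees, it is connected, and $\pi_1(P')\to\pi_1(V')$ is onto.

Move the base point of $G_f$ to $\partial\Delta$. Choose simple arcs in $V'$
from $t$ to the punctures of $h$, disjoint except at $t$. They give meridians
in $G_f$, each defined up to conjugation by powers of $j_g(\delta)$. Together
with $\im j_g$ they generate $G_f$. Fix one arc $\alpha$, ending at a
puncture $p$. We have to show that its meridian lies in $\im j_g$.

Pick a point $(p,g_0)\in P$ and a nearby point $(t',g')\in P'$ with
$t'\in\alpha$. There is a path in $P'$ from $(t,g)$ to $(t',g')$ whose
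projection is homotopic in $V'$ to the part of $\alpha$ between $t$ and $t'$.
Transport along this path pushes $\Delta$ along $\alpha$. It takes $\alpha$
to the short remaining arc from $t'$ to $p$, up to winding around $\Delta$.
So we may assume that $(t,g)$ is close to $(p,g_0)$ and $\alpha$ is short.

Consider the versal deformation of $h\cup_pg_0$ in $\T_{x_0}$. The node maps
to $D$, and both branches are transversal to $D$. Let $\phi$ be the pull-back
of a local equation of $D$. By the Morse lemma with parameters and
Weierstrass preparation, near the node the universal curve has the form
$b^2=(\phi+c)^2-4\epsilon$, where $c,\epsilon$ are functions on the base. In
the coordinates $u,v=(\phi+c\pm b)/2$, the curve and the preimage of $D$ are
$$
uv=\epsilon\qtq{and} u+v=c.
$$
Here $\epsilon$ is a smoothing parameter. On $(\epsilon=0)$ the function $-c$
is the value of $\phi$ at the node. It has nonzero differential, because the
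node can slide along $h$. So $c,\epsilon$ are part of a coordinate system.

Our tree has $\epsilon=0$ and $c\neq0$. Keep $c$ and the other coordinates
fixed and set $\epsilon=sc^2$ for $0<s\leq 1/4$. These curves are in $W$, and
their punctures near the node are at
$$
u=\tfrac{c}{2}\bigl(1\pm\sqrt{1-4s}\,\bigr).
$$
For small $s$, one of them comes from $p$ and the other lies in $\Delta$. The
segment joining them crosses the vanishing circle $|u|^2=|\epsilon|$ exactly
once. Its part outside $\Delta$ agrees with $\alpha$ up to winding around
$\Delta$. At $s=1/4$ the segment shrinks to a simple tangency. The resulting
tangency relation identifies the meridian along $\alpha$ with a meridian in
$\Delta$.\qed

\begin{say}[Proof of (\ref{main.thm})]\label{pf.main}{\ }

Let $W_0$ be any component of $H_{x_0}$ and set $W:=(W_0+M)+M$. This does not
depend on $U$. We claim that
$$
f_*:G_f\to\pi_2(X,U,x_0)\qtq{is an isomorphism.}\eqno{(*)}
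$$
Since $W^t$ is connected, it is enough to check this for one $f$.

Take a general $h\in W_0$, general points $t_1,t_2\in\p^1$, and curves
$g_i\in M^t_{x_i}$ where $x_i:=h(t_i)$. Then (\ref{general.prop}) applies to
$x_2$. Attach $g_i$ to $h$ at $t_i$, and let $f\in W^t$ be a small smoothing.
We have two disjoint discs $\Delta_1,\Delta_2$ and maps $j_1,j_2$ as in
(\ref{G.say}), for which we use paths outside both discs. Smoothing one node
first, and applying (\ref{exchange.lem}) to the other, shows that $j_1$ and
$j_2$ are both surjective.

Now consider two kinds of loops in $W^t$. For the first, the smoothing
parameter of the second node turns once around $0$. The monodromy is the Dehn
twist along $\partial\Delta_2$. It acts on
$\pi_2(\Delta_2,\Delta_2\cap V_f)$ as conjugation by $\delta^{\pm1}$. For the
second, $g_2$ runs through a loop in $M^t_{x_2}$ while $h$, $g_1$ and the
smoothing parameter of the first node stay fixed. On $\Delta_2$ this induces
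the monodromy of the given loop, up to a power of the Dehn twist.

In both cases the monodromy is the identity outside a small neighborhood of
$\Delta_2$. So it fixes $\im j_1$ pointwise. But $\im j_1=G_f$, hence these
loops act trivially on $G_f$. By (\ref{merid.say}), the first kind shows that
$j_2$ factors through $\pi_2(\p^1,V_{g_2},0)$. The second kind shows that it
factors further through
$$
\pi_2(\p^1,V_{g_2},0)_{\pi_1(M^t_{x_2},g_2)}\cong\pi_2(X,U,x_2),
$$
where the isomorphism is (\ref{general.prop}). We obtain maps
$$
\pi_2(X,U,x_2)\twoheadrightarrow G_f\stackrel{f_*}{\longrightarrow}
\pi_2(X,U,x_0)
$$
whose composite is a change of base point. This proves $(*)$.

Dividing $(*)$ by the class of $\p^1$ gives
$\Gamma_f\cong\pi_2(X,U,x_0)/\Z[f]$. The rest of (2) follows from the exact
sequence
$$
\pi_2(U)\to\pi_2(X)\to\pi_2(X,U)\to\pi_1(U)\to\pi_1(X)=1,
$$
in which the image of $\pi_2(X)=H_2(X,\Z)$ is central.

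Next let $C'\cup C''$ be a two-component tree which belongs to $W$, marked on
$C'$. Since $C'$ meets $U$ and $C''$ is free, we can slide the node along
$C'$ into $U$. The vanishing circle of a nearby member of $W^t$ maps into a
small ball in $U$. It bounds a disc in $\p^1$ whose image, closed up inside
this ball, is a sphere of class $[C'']$. So the vanishing circle corresponds
to the image of $\pm[C'']$ in $\pi_2(X,U)/\Z[f]$. By (\ref{sum.lem}.3) and
(\ref{M.prop}.3), the tails of $W$ generate $H_2(X,\Z)$. Thus finitely many
vanishing circles generate the kernel of $\Gamma_f\to\pi_1(U,x_0)$, proving
(1).

Finally, twist the pull-back of $T_X$ to $h\cup g_1\cup g_2$ down by two
points on $h$ and one point on each $g_i$. Its $H^1$ vanishes, so
$H^1(\p^1,f^*T_X(-4))=0$ for general $f\in W$. Now (3) follows from
\cite[II.3.14]{rcbook}.\qed
\end{say}

\begin{rem}\label{mon.rem}
At a point $t\neq0$ the evaluation map $W\to X$ is smooth. So a curve which
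is simply tangent to $D$ at $t$ can be moved off $D$ there, and a small loop
in $W^t$ performs a half twist of the two punctures. Thus every tangency
relation is a monodromy relation. Conversely, $\pi_1(W^t,f)$ acts trivially
on $G_f$ by $(*)$. Therefore $\Gamma_f=\pi_1(V_f,0)_{\pi_1(W^t,f)}$.
\end{rem}

\begin{say}[Proof of (\ref{surf.cor})]\label{pf.surf}{\ }

Let $W$ be as in (\ref{pf.main}). Choose finitely many two-component trees
$C_k$ belonging to $W$, with nodes in $U$, whose tails generate $H_2(X,\Z)$.
Let $\bar W$ be a smooth projective compactification of $W$ on which the map
to the coarse moduli space of pointed stable maps is a morphism. After
blowing up some points, $\bar W$ contains, for each $k$, a divisor which maps
to the point $[C_k]$.

Let $B\subset\bar W$ be a general complete intersection curve of very ample
divisors, and $B^0:=B\cap W^t$. Then $B$ meets each of the above divisors,
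and $\pi_1(B^0)\to\pi_1(W^t)$ is onto by the Lefschetz theorem
\cite[II.5.1]{gm}. As $\dim X\geq2$, the closure of the image of
$B^0\times\p^1\to X$ is a surface. Let $Z$ be its normalization in the
function field of $B\times\p^1$. We get a birational morphism
$B^0\times\p^1\to Z$. Since $Z\to X$ is finite, the section $B^0\times\{0\}$
is contracted to a point $z_0$. This gives (1).

Take $f\in B^0$. The preimage of $U$ in $B^0\times\p^1$ has fundamental group
$\pi_1(V_f)\rtimes\pi_1(B^0)$. This group maps onto $\pi_1(Z_U)$ because $Z$
is normal, and the second factor maps trivially. By (\ref{mon.rem}) we obtain
a surjection $\Gamma_f\to\pi_1(Z_U)$.

Near a point of $B$ lying over $[C_k]$, after a finite base change, our
family extends to a family of stable maps with special fiber $C_k$. Its total
space is normal, so its map to $X$ lifts to $Z$. The vanishing circle is
contractible in a small neighborhood of the node, hence in $Z_U$. By
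(\ref{pf.main}) these circles generate the kernel of $\Gamma_f\to\pi_1(U)$.
So we have a surjection $\pi_1(U)\to\pi_1(Z_U)$ whose composite with
$\pi_1(Z_U)\to\pi_1(U)$ is the identity. This proves (2). Observe that $Z$
can be chosen to satisfy (2) for finitely many open neighborhoods of $x_0$ at
once.

Every finite subset of a smooth quasi-projective variety has a Zariski
neighborhood which is an elementary fibration, in particular a fiber bundle
of affine curves over a smooth variety (\cite[XI.3.3]{sga4}; for finite sets
see \cite[Section 2]{psv}). By induction on the dimension, it has an
aspherical Zariski neighborhood. So we can cover $U$ by finitely many
aspherical open sets $U_i\subset U$, each containing $x_0$. Choose $Z$ to
satisfy (2) for $U$ and for all intersections $U_I:=\bigcap_{i\in I}U_i$.

Let $L$ be the local system $\Z[\pi_1(U)]$ on $U$. The Mayer--Vietoris
spectral sequence for the relative homology of the map $Z_U\to U$ is
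$$
E^1_{pq}=\bigoplus_{|I|=p+1}H_q(U_I,Z_{U_I};L)\Rightarrow H_{p+q}(U,Z_U;L).
$$
Each map $Z_{U_I}\to U_I$ is 1-connected, so $E^1_{pq}=0$ for $q\leq1$. Each
map $Z_{U_i}\to U_i$ is 2-connected, since it is bijective on $\pi_1$ and
$\pi_2(U_i)=0$. So $E^1_{02}=0$ too, and $H_2(U,Z_U;L)=0$. By (2) and the
Hurewicz theorem, the surjection $H_2(Z_U;L)\to H_2(U;L)$ is the map
$\pi_2(Z_U)\to\pi_2(U)$.\qed
\end{say}

\begin{say}[Proof of (\ref{arith.cor})]{\ }

By the exact sequence \cite[IX.6.1]{sga1}
$$
1\to\pi_1(U_{\bar K})\to\pi_1(U)\to\gal(\bar K/K)\to1
$$
and its analog for $Z_U$, it suffices to get an isomorphism of the geometric
fundamental groups. In characteristic zero these do not change under
extensions of algebraically closed fields \cite[XIII.4.6]{sga1}. So we may
assume that $K$ is a finitely generated subfield of $\C$.

By (\ref{M.prop}) we can choose $M$, and a geometric component $W_0$ of
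$M_{x_0}$, defined over $K$. Then $W=(W_0+M)+M$ is defined over $K$. In
(\ref{pf.surf}) take the trees $C_k$ over $\bar K$, take $\bar W$ over $K$,
and blow up closed points. Since $K$ is infinite, the general complete
intersection $B$ can be chosen over $K$. Then $Z$ and $z_0$ are defined over
$K$. The profinite completion of (\ref{surf.cor}.2) is the required
isomorphism.\qed
\end{say}

\begin{exmp}\label{quadric.exmp}
The vanishing circles cannot be avoided by a better choice of $W$. Let
$X=\p^1\times\p^1$ and $U=\A^2$. A very free curve has bidegree $(d_1,d_2)$
with $d_1,d_2>0$. Send the loop around each puncture to $(1,0)$ or $(0,1)$,
according to the boundary line on which the puncture lies. This defines a
surjection
$$
\pi_1(V_f)\to\Z^2/\Z(d_1,d_2)
$$
which is invariant under the monodromy. So for every $W$ the monodromy
relations leave an infinite group, while $\pi_1(U)=1$.

Nor can (\ref{quoted.thm}.2) be avoided. For any $X$, and $U$ aspherical, the
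central subgroup in (\ref{main.thm}.2) is $H_2(X,\Z)/\Z[f]$. It can be
generated by vanishing circles only if rational curves generate $H_2(X,\Z)$.
\end{exmp}

\end{document}
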